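# Lower Bounds on the Gluonic Neutron Electric Dipole Moment in the Two-Higgs-Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference of the three neutral Higgs scalars in the quark chromo-electric dipole moments and in the three-gluon operator is determined exactly, at two loops, for all masses, mixing angles and $\tan\beta$. The $u$- and $d$-quark moments vanish together only if the Higgs sector conserves $CP$. Under a mild condition, satisfied for example when the lightest scalar couples to $t$ and $b$ with the same sign, no complete cancellation occurs in any of these operators. This gives a lower bound on their contribution to the neutron electric dipole moment and a uniform upper bound on the share of the three-gluon operator.

## 1 Introduction

The electric dipole moment (EDM) of the neutron, now limited by $|d_n|<1.8\times10^{-26}\,e\cdot{\rm cm}$ [1], is a sensitive test of $CP$ violation in the Higgs sector. Neutral Higgs exchange induces it through the three-gluon operator [2] and the quark chromo-electric dipole moment (CEDM) [3]. Weinberg bounded the relevant mixing parameters of the two-Higgs-doublet model (THDM) from above [4]. Hayashi, Koide, Matsuda and Tanimoto [5] diagonalized the mass matrix approximately for $\tan\beta\gg1$, $\tan\beta\simeq1$ and $\tan\beta\ll1$. They found that two scalars of similar mass interfere destructively, and that the three-gluon operator is not the main source of $d_n$.

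Later work has stressed such cancellations and mapped them numerically [6, 7, 8]. Cheung et al. [9] observed at benchmark points that $d_n$ survives where the electron EDM cancels. With the complete two-loop electron EDM [10], Boto et al. [11] recently found that cancellations still permit large $CP$-odd couplings of the 125 GeV scalar. They did not impose hadronic EDMs. A scan cannot exclude a narrow region where the hadronic operators cancel as well, and we know of no general lower bound on them.

We derive such bounds here. Equation (22) holds in the whole parameter space. Equations (23)–(25) hold under conditions given in Section 2, and the lower bound in Eq. (25) is optimal. As in Ref. [5], we treat the gluonic operators at leading order in QCD. We do not bound the graphs with $W$, $Z$ or $H^\pm$, or the four-quark operators, and we assume that the $\theta$ term is removed by an axion.

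## 2 $CP$ violation parameters in THDM

The potential with a softly broken $Z_2$ symmetry is

$$
\begin{aligned}
V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2\\
&+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\left[\tfrac12\lambda_5(\Phi_1^\dagger\Phi_2)^2-m_{12}^2\Phi_1^\dagger\Phi_2+{\rm h.c.}\right],
\end{aligned}\tag{1}
$$

with $\lambda_{1,2}>0$. We take the vacuum expectation values real, with $v=246$ GeV, $s=\sin\beta>0$ and $c=\cos\beta>0$. Put $\nu={\rm Re}\,m_{12}^2/(v^2sc)$ and $B=\frac12v^2\,{\rm Im}\,\lambda_5$. The neutral squared-mass matrix $M$ has the elements [7]

$$
\begin{aligned}
M_{11}&=v^2(\lambda_1c^2+\nu s^2), & M_{12}&=v^2(\lambda_3+\lambda_4+{\rm Re}\,\lambda_5-\nu)sc,\\
M_{22}&=v^2(\lambda_2s^2+\nu c^2), & M_{13}&=-Bs,\\
M_{33}&=v^2(\nu-{\rm Re}\,\lambda_5), & M_{23}&=-Bc,
\end{aligned}\tag{2}
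$$

and $2m_{H^\pm}^2=v^2(2\nu-\lambda_4-{\rm Re}\,\lambda_5)$. Stationarity gives ${\rm Im}\,m_{12}^2=Bsc$, so the Higgs sector conserves $CP$ if $B=0$. We assume $B\ne0$ from now on.

Let $H_k$ have mass $m_k$ and unit eigenvector $u^{(k)}$, with $0<m_1\le m_2\le m_3$. Its quark couplings are $-(m_q/v)\,\bar q(\kappa_q-i\gamma_5\tilde\kappa_q)qH_k$. In the type II and flipped models,

$$
\kappa_u=u_2/s,\quad \kappa_d=u_1/c,\quad \tilde\kappa_u=u_3\cot\beta,\quad \tilde\kappa_d=u_3\tan\beta, \tag{3}
$$

for all generations. We use the parameters $X_u=\kappa_u\tilde\kappa_d$ and $X_d=\kappa_d\tilde\kappa_u$. In the notation of Ref. [5], they are $\tan^2\beta\,{\rm Im}Z_2$ and $-\cot^2\beta\,{\rm Im}Z_1$.

Following Weinberg [4], we consider the scalar–pseudoscalar propagators at Euclidean squared momentum $Q$,

$$
P_q(Q)=\sum_k\frac{X_q^{(k)}}{Q+m_k^2}.
$$

By Eq. (3), $P_u=(M+Q)^{-1}_{23}/c$ and $P_d=(M+Q)^{-1}_{13}/s$. Cramer's rule gives them without diagonalization:

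$$
P_q(Q)=B\,\frac{Q+a_q}{\Delta(Q)},\qquad \Delta(Q)=\prod_k(Q+m_k^2), \tag{4}
$$

$$
\begin{aligned}
a_u&=M_{11}-M_{12}\tan\beta=\lambda_1v^2c^2+(2m_{H^\pm}^2-\lambda_3v^2)s^2,\\
a_d&=M_{22}-M_{12}\cot\beta=\lambda_2v^2s^2+(2m_{H^\pm}^2-\lambda_3v^2)c^2 .
\end{aligned}\tag{5}
$$

Thus $P_q$ changes sign at positive $Q$ only if $a_q<0$. The expectation value of $M$ in the unit vector $(c,-s,0)$ gives

$$
\bar a\equiv c^2a_u+s^2a_d\ge m_1^2 . \tag{6}
$$

Now fix a state $k$, call the other two $i$ and $j$, and put $\delta_i=m_i^2-m_k^2$ and $\Pi_k=\delta_i\delta_j$. Multiplying Eq. (4) by $\Delta$ and setting $Q=-m_k^2$, we get

$$
X_q^{(k)}\Pi_k=B\,(a_q-m_k^2). \tag{7}
$$

This also holds for degenerate masses.

Let us express $a_q$ through the couplings of $H_k$ when these satisfy $\kappa_u\kappa_d\ge0$. Define

$$
\Sigma=\kappa_u+\kappa_d,\qquad n=1-u_3^2=s^2\kappa_u^2+c^2\kappa_d^2,\qquad \mu=M_{33}-m_k^2 .
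$$

Since $B\neq0$, the vector $(0,0,1)$ is not an eigenvector. Hence $n>0$ and $\Sigma\ne0$. The three rows of $Mu=m_k^2u$ read

$$
(a_u-m_k^2)\kappa_d\cot\beta=Bu_3-M_{12}\Sigma=(a_d-m_k^2)\kappa_u\tan\beta,\qquad \mu u_3=Bsc\,\Sigma . \tag{8}
$$

The first two rows imply that, for some real $\Lambda$,

$$
a_q=m_k^2+\theta_q\Lambda,\qquad \theta_u=\frac{s^2\kappa_u\Sigma}{n}\ge0,\qquad \theta_d=\frac{c^2\kappa_d\Sigma}{n}\ge0 . \tag{9}
$$

The third row gives $\mu X_q=Bn\theta_q$, so Eq. (7) yields $\mu\Lambda=n\Pi_k$. Equation (8) also gives

$$
\frac{M_{12}}{sc}=\frac{\mu u_3^2}{s^2c^2\Sigma^2}-\frac{\Lambda\kappa_u\kappa_d}{n}.
$$

The trace of $M-m_k^2$ is therefore

$$
\delta_i+\delta_j=(\theta_u+\theta_d)\Lambda+\frac{M_{12}}{sc}+\mu=\Lambda+\frac{\Omega\mu}{n},
$$

$$
\Omega\equiv n\left[1+\frac{u_3^2}{s^2c^2\Sigma^2}\right]=1+\frac{(X_u-X_d)^2}{\Sigma^2}.
$$

Multiplying by $\Lambda$, we obtain

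$$
(\Lambda-\delta_i)(\Lambda-\delta_j)+(\Omega-1)\delta_i\delta_j=0 . \tag{10}
$$

This is a form of the known constraint among the masses and mixing angles [7].

For $k=1$, Eq. (10) implies $\delta_2\le\Lambda\le\delta_3$. For $k=2$ and $m_1<m_2<m_3$, its left side is negative at $\Lambda=0$ and equals $\Omega(\Omega-1)\delta_1^2\ge0$ at $\Lambda=\Omega\delta_1<0$. Hence $\Lambda\ge\Omega\delta_1$. From Eqs. (5) and (9) we conclude that

$$
a_u\ge0\quad{\rm and}\quad a_d\ge0 \tag{11}
$$

in each of the following three cases.

- **(a)** The lightest scalar has $\kappa_u\kappa_d\ge0$. In this case $a_q\ge m_1^2$.
- **(b)** $\lambda_3v^2\le2m_{H^\pm}^2$.
- **(c)** The masses are distinct, and $H_2$ has $\kappa_u\kappa_d\ge0$ and $\theta_q\Omega\,(m_2^2-m_1^2)\le m_2^2$ for $q=u,d$.

Case (a) includes any lightest scalar with nearly standard couplings. Case (b) needs no assumption on the Yukawa couplings. Since $\bar B\to X_s\gamma$ requires $m_{H^\pm}>670$ GeV at 95% C.L. [12], it covers all $\lambda_3\le14.8$, and in particular $|\lambda_3|\le4\pi$.

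Case (c) is intended for the spectra of Ref. [11], where $m_2=125$ GeV. For $\tan\beta\to\infty$ with $\kappa_u=1$, $\kappa_d\ge0$ and $\kappa_d^2+\tilde\kappa_d^2=1$, one has $\theta_u\Omega\to2$ and $\theta_d\Omega\to0$. The condition then becomes $m_1\ge m_2/\sqrt2\simeq88$ GeV.

## 3 Formulation of the neutron EDM

We use the operators and signs of Ref. [13],

$$
L=-\frac i2g_s\sum_q\tilde d_q\,\bar q\sigma^{\mu\nu}\gamma_5T^aq\,G^a_{\mu\nu}-\frac w3f^{abc}G^a_{\mu\sigma}G_\nu^{b\,\sigma}\tilde G^{c\,\mu\nu}. \tag{12}
$$

The top-quark loops give $\tilde d_q=\alpha_sm_qD_q/(16\pi^3v^2)$ and $w=-g_s\alpha_sW/(16\pi^3v^2)$ [2, 3, 13]. With $F_q\equiv\sum_kX_q^{(k)}F(m_k^2)$ for $F=f,g,h$,

$$
D_d=D_s=f_u+g_d,\qquad D_u=\cot^2\beta\,(f_u+g_u),\qquad W=\cot^2\beta\;h_u . \tag{13}
$$

In terms of $z=m^2/m_t^2$ and $\xi=x(1-x)$, the loop functions are

$$
\begin{aligned}
\{f,g\}(m^2)&=\frac12\int_0^1dx\,\{1-2\xi,\,1\}\,\frac{\ln\xi z}{\xi z-1},\\
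h(m^2)&=\frac14\int_0^1\!dx\int_0^1\!dy\,\frac{x^3y^3(1-x)}{[x(1-xy)+z(1-x)(1-y)]^2}.
\end{aligned}\tag{14}
$$

A closed form of $h$ is known [14]. What we need instead is that all three functions are positive superpositions of propagators:

$$
F(m^2)=\int_0^\infty\frac{\rho_F\,dQ}{Q+m^2},\qquad \sigma=Q/m_t^2, \tag{15}
$$

$$
\{\rho_f,\rho_g\}=\frac12\int_0^1dx\,\frac{\{1-2\xi,\,1\}}{1+\xi\sigma},\qquad
\rho_h=\frac38\int_0^1dx\,\frac{(\xi\sigma)^2}{(1+\xi\sigma)^4}. \tag{16}
$$

For $f$ and $g$ this is the usual momentum integral of the Barr–Zee graph. It follows from $\int_0^\infty d\sigma/[(1+\xi\sigma)(\sigma+z)]=\ln(\xi z)/(\xi z-1)$.

For $h$, set $\sigma=x^2/(1-x)+x/(1-y)$. The bracket in Eq. (14) is then $(1-x)(1-y)(\sigma+z)$, and $\partial\sigma/\partial y=x/(1-y)^2$. An integration by parts in $y$ has no boundary terms and gives

$$
h=\frac34\int_0^1\!dx\int_0^1\!dy\,\frac{x^2y^2}{(1-x)(\sigma+z)} .
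$$

We change variables to $\sigma\in(0,\infty)$ and $t=x/[(1-x)\sigma]\in(0,1)$. With $E=1+\sigma t(1-t)$,

$$
x=\frac{\sigma t}{1+\sigma t},\qquad 1-y=\frac tE,\qquad dx\,dy=\frac{\sigma(1-y)^2}{x(1+\sigma t)^2}\,d\sigma\,dt .
$$

Thus $\rho_h=\frac34\sigma^2\int_0^1dt\,t^3(1-t)^2/E^4$. Symmetrizing under $t\to1-t$ gives Eq. (16). As a check, Eq. (16) yields $16h=1-z/3+\cdots$ at small $z$, in agreement with Ref. [13].

The three kernels can be compared at each $Q$. We have $\rho_f/\rho_g=1-2\langle\xi\rangle$, where the average has weight $1/(1+\xi\sigma)$. The derivative $d\langle\xi\rangle/d\sigma$ is minus the covariance of $\xi$ and $\xi/(1+\xi\sigma)$. It is negative because both increase with $\xi$. Hence $\rho_f/\rho_g$ increases strictly from its value $2/3$ at $Q=0$. Using also $r^2/(1+r)^3\le4/27$ for $r\ge0$, we find

$$
\tfrac23\rho_g\le\rho_f<\rho_g,\qquad 0\le\rho_h\le\tfrac19\rho_g\le\tfrac1{15}(\rho_f+\rho_g). \tag{17}
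$$

We now define three positive quantities,

$$
\begin{aligned}
J_F&=\int_0^\infty\frac{\rho_F\,dQ}{\Delta}=\sum_k\frac{F(m_k^2)}{\Pi_k},\qquad \hat J_F=\int_0^\infty\frac{\rho_FQ\,dQ}{\Delta},\\
I_F&=\hat J_F+m_1^2J_F=\frac{F(m_2^2)-F(m_3^2)}{m_3^2-m_2^2},
\end{aligned}\tag{18}
$$

with limits understood at equal masses. Equations (4), (7) and (15) give the exact sum over the scalars:

$$
F_q=B\,(\hat J_F+a_qJ_F)=B\,I_F+X_q^{(1)}\Pi_1J_F . \tag{19}
$$

Finally, the QCD evolution and the hadronic matrix elements act linearly, so these operators contribute

$$
d_n^{\,g}=A_dD_d+A_uD_u-A_wW . \tag{20}
$$

Any strange-quark matrix element is part of $A_d$. The quark EDMs from a top loop with photon exchange are proportional to $D_q$, and we include them in $A_q$. No hadronic input is used before Eq. (27).

## 4 Bounds and numerical results for the neutron EDM

We first make no assumption on the parameters. Equations (13) and (19) give

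$$
D_d-\tan^2\beta\,D_u=B\,(a_d-a_u)J_g . \tag{21}
$$

Let $p=s^2(J_f+J_g)/J_g$, which lies between 0 and 2 by Eq. (17). Then

$$
pD_d+(1-p)\tan^2\beta\,D_u=B\int_0^\infty dQ\,(\rho_f+\rho_g)\,\frac{Q+\bar a}{\Delta}.
$$

Since $\bar a\ge m_1^2$ and $p+|1-p|<3$,

$$
\max\left(|D_d|,\ \tan^2\beta\,|D_u|\right)\ \ge\ \frac{v^2}{6}\,|{\rm Im}\,\lambda_5|\,(I_f+I_g)>0 . \tag{22}
$$

*The two CEDMs therefore vanish together only if the Higgs sector conserves $CP$.*

The same conclusion holds in the type I and lepton-specific models. There $D_u$ is unchanged and $D_d=\cot^2\beta\,(g_u-f_u)$, with $f_u$ and $g_u$ still given by Eq. (19). A common zero requires $f_u=g_u=0$, and hence $a_u<0$. Let $r_0$ be the value of $\rho_f/\rho_g$ at $Q=-a_u$. Then $(f_u-r_0g_u)/B$ is the integral of $(\rho_f-r_0\rho_g)(Q+a_u)/\Delta$. This function is positive except at one point, which is a contradiction.

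We return to the couplings (3) and assume Eq. (11), which holds in each of the cases (a), (b) and (c). Every $F_q$ now has the sign of $B$. *Thus $D_u$, $D_d$ and $W$ are all nonzero and have the same sign.* Integrating Eq. (17) against $|P_u|$ gives

$$
|W|\le\tfrac1{15}|D_u|\le\tfrac16\cot^2\beta\,|D_d| . \tag{23}
$$

This limits the three-gluon coefficient for every spectrum and every $\tan\beta$.

For any $k$ we also have $|a_q-m_k^2|\le a_q+m_k^2$. Equations (7) and (19) then give $|F_q|\ge K_F^{(k)}|X_q^{(k)}|$, and so

$$
|D_d|\ge K_f^{(k)}|X_u^{(k)}|+K_g^{(k)}|X_d^{(k)}|,\qquad
K_F^{(k)}\equiv|\Pi_k|\min\left(J_F,\frac{\hat J_F}{m_k^2}\right). \tag{24}
$$

The coefficients depend only on the masses. They grow when either of the other masses moves away from $m_k$, because $|\delta_i|/(Q+m_i^2)$ does. They vanish only if another scalar is degenerate with $H_k$ itself.

In case (a) the bound can be made optimal. Take $k=1$, $m_1<m_2$ and $\theta_q>0$, and write $\tau=Q+m_1^2$. From Eqs. (4), (7) and (9),

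$$
\frac{P_q}{X_q^{(1)}}=\frac{\delta_2\delta_3\,[1+\tau/(\theta_q\Lambda)]}{\tau(\tau+\delta_2)(\tau+\delta_3)} .
$$

Put $\gamma_q=\max(0,1-1/\theta_q)$. Using $\Lambda\le\delta_3$, we have

$$
\frac{P_q}{X_q^{(1)}}\ge\frac{\delta_2}{\tau(\tau+\delta_2)}\left[1-\frac{(1-1/\theta_q)\,\tau}{\tau+\delta_3}\right]
\ge\frac{\delta_2}{\tau(\tau+\delta_2)}-\frac{\gamma_q\delta_2}{(\tau+\delta_2)^2}>0 .
$$

Using $\Lambda\ge\delta_2$, the same ratio is at most $\max(1,1/\theta_q)\,\delta_3/[\tau(\tau+\delta_3)]$. Integration against $\rho_F$ gives

$$
F(m_1^2)-F(m_2^2)+\gamma_q\delta_2F'(m_2^2)\ \le\ \frac{F_q}{X_q^{(1)}}\ \le\ \max\!\left(1,\frac1{\theta_q}\right)\left[F(m_1^2)-F(m_3^2)\right]. \tag{25}
$$

The left side is the best possible at given $m_1$, $m_2$ and $\theta_q$. To see this, let $B\to0$ with $H_2$ becoming the pseudoscalar, so that $\Lambda=n\Pi_1/\mu\to\delta_3$. Equality is then approached as $m_3\to m_2$ if $\theta_q>1$, and as $m_3\to\infty$ if $\theta_q\le1$.

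These formulas explain the reduction found in Ref. [5]. If one scalar has no pseudoscalar component, as in the approximation used there for $\tan\beta\gg1$, Eqs. (4) and (7) give $P_q=B/[(Q+m_i^2)(Q+m_j^2)]$. Moreover, $B^2=(M^2)_{33}-(M_{33})^2$ is then the variance of a distribution on the two values $m_i^2$ and $m_j^2$. Hence $|B|\le|m_i^2-m_j^2|/2$. A small splitting reduces the EDM only because it forces ${\rm Im}\,\lambda_5$ to be small.

With three mixed states, even $m_2=m_3$ need not give a cancellation. Take $\tan\beta=1$ and $M=m_2^2-\delta_2uu^T$ with $u_1=u_2$. Then $\theta_q=1$, and Eq. (25) gives $F_q=X_q^{(1)}[F(m_1^2)-F(m_2^2)]$.

Some condition like Eq. (11) is necessary for a bound on $D_d$ alone. Let $B\to0$ with $H_2$ the pseudoscalar, and let $\tan\beta\to\infty$ at fixed $\kappa_d/\kappa_u=-r$ for $H_1$. Then $a_u\to m_1^2+(1-r)\delta_3$ and $a_d\to m_1^2$, so

$$
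D_d/B\to I_f+I_g-(r-1)\,\delta_3J_f .
$$

This changes sign as $r$ grows. By continuity, $D_d$ has zeros at finite $\tan\beta$ and $B\ne0$.

Loops of lighter quarks do not weaken the lower bounds at this order. The charm loop adds terms of the form (13). The bottom loop adds

$$
\delta D_d=\tan^2\beta\,(f_d^b+g_d^b),\qquad \delta D_u=f_d^b+g_u^b, \tag{26}
$$

where the superscript means $m_t\to m_b$. Under Eq. (11) all these terms have the sign of $B$, so Eq. (24) remains true. Without Eq. (11), the right side of Eq. (21) is still a positive multiple of $B(a_d-a_u)$. A common zero of the two CEDMs would require $a_u=a_d=\bar a>0$, and is again impossible.

We turn to the neutron, keeping the top loop. Inserting Eq. (23) into Eq. (20), with the overall sign chosen so that $A_d>0$, gives

$$
|d_n^{\,g}|\ge A_{\rm eff}|D_d|,\qquad
A_{\rm eff}=A_d-\tfrac52\cot^2\beta\,\max\left(0,\ \frac{|A_w|}{15}-A_u\right). \tag{27}
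$$

Whenever $A_{\rm eff}>0$, Eq. (24) then implies, for each of the three scalars,

$$
|d_n^{\,g}|\ \ge\ A_{\rm eff}\,K_f^{(k)}\,\big|\kappa_t^{(k)}\tilde\kappa_b^{(k)}\big| . \tag{28}
$$

For numerical values we use Eqs. (2.12) and (2.13) of Ref. [13], which combine QCD sum rules with the QCD evolution and contain no strange-quark term. Dividing out their loop functions, $g=1.38$ and $h=0.87/16$, and taking $m_u/m_d=0.47$, we get

$$
A_d=3.1\,\eta,\qquad A_u=0.73\,\eta,\qquad A_w=0.9\,\eta+(7.3\pm3.3) \tag{29}
$$

in units of $10^{-25}\,e\cdot{\rm cm}$. Here $\eta=1.0\pm0.5$ is the sum-rule uncertainty.

At the central values, the three-gluon term cancels at most about three quarters of the $u$-quark term. Then $A_{\rm eff}=3.1$ for every $\tan\beta$. At the least favorable ends of the ranges, $A_{\rm eff}\simeq1.55-0.93\cot^2\beta$, which exceeds 1.3 for $\tan\beta\ge2$. The quark matrix elements used in Ref. [9] are close to the lower end of $\eta$.

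An elementary lower bound on $K_f$ suffices. Jensen's inequality with weight $1-2\xi$ gives $\rho_f\ge1/[3(1+3\sigma/20)]$. We may therefore evaluate Eq. (18) with $f$ replaced by

$$
f_0(m^2)=\frac{\ln r}{3(r-1)},\qquad r=\frac{3m^2}{20m_t^2}. \tag{30}
$$

The table gives the result for $m_t=163.3$ GeV. The last two columns are the upper limits on $|\kappa_t\tilde\kappa_b|$ of the 125 GeV scalar that follow from Eq. (11) and $|d_n^{\,g}|<1.8\times10^{-26}\,e\cdot{\rm cm}$.

| 125 GeV state | Other masses (GeV) | $K_f\ge$ | Limit, $A_{\rm eff}=3.1$ | Limit, $A_{\rm eff}=1.3$ |
|---|---|---|---|---|
| $H_1$ | $m_2\ge200$ | 0.098 | 0.60 | 1.5 |
| $H_1$ | $m_2\ge300$ | 0.26 | 0.23 | 0.54 |
| $H_1$ | $m_2\ge500$ | 0.47 | 0.13 | 0.30 |
| $H_1$ | $m_2\ge1000$ | 0.68 | 0.09 | 0.21 |
| $H_2$ | $m_1\le95,\ m_3\ge500$ | 0.136 | 0.43 | 1.1 |
| $H_2$ | $m_1\le110,\ m_3\ge500$ | 0.062 | 0.94 | 2.3 |

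If $0<\kappa_b/\kappa_t\le1$, then $\theta_u\le2$, and Eq. (25) raises the first four coefficients to 0.17, 0.34, 0.53 and 0.72. Earlier limits of order 0.1 on $CP$-odd couplings were obtained with a single scalar [13] or at benchmark points [7, 9]. The limits above hold for all mixing angles and all masses in the stated ranges that satisfy Eq. (11).

The scan of Ref. [11] has $m_2=125$ GeV and $m_1\le122.5$ GeV. For $m_3\ge500$ GeV this gives $K_f^{(2)}\ge0.0096$. Every such point that satisfies Eq. (11) has $|d_n^{\,g}|\ge2.9\times10^{-27}\,|\kappa_t\tilde\kappa_b|\,e\cdot{\rm cm}$ at the central values, however precisely its electron EDM cancels.

## 5 Summary

We have summed the neutral Higgs exchanges in the CEDM and three-gluon operators exactly. Each $CP$-violating propagator has a single zero, at $Q=-a_q$, and each loop function averages it with a positive weight. As a result, the $u$- and $d$-quark CEDMs cannot both vanish in a $CP$-violating THDM with a softly broken $Z_2$ symmetry, for any of the four Yukawa types.

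In the type II and flipped models, any one of the conditions (a)–(c) keeps the zeros out of the integration region. None of the coefficients can then vanish, and the three-gluon coefficient obeys $|W|\le|D_u|/15$. The $d$- and $s$-quark CEDMs are bounded below by the $CP$-odd couplings of each scalar. The reduction and the operator hierarchy found in Ref. [5] in three regimes of $\tan\beta$ are thereby replaced by inequalities valid for all $\tan\beta$.

The inequalities for the Wilson coefficients do not depend on a hadronic model. Their conversion into limits from the measured $d_n$ does, and it also assumes that the omitted electroweak and four-quark terms do not cancel $d_n^{\,g}$. Extending the bounds to those terms remains open.
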